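\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pyr}{\mathcal P}
\newcommand{\PG}{\mathcal P_{\Gamma^\infty}}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Rm}{\mathsf R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

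\title[Asymptotically Flat Manifolds]{Asymptotically Flat Manifolds: Ricci Curvature, Spectrum, and Gaussian Pyramid Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussian limits in Gromov's space of pyramids have been obtained one family at a time, from an explicit model of each family. We prove a limit theorem whose hypotheses involve only curvature and spectrum. Consider weighted Riemannian manifolds with Bakry--\'Emery Ricci curvature at least one, whose curvature transformations tend to zero in Hilbert--Schmidt norm near a typical point. Every weak limit is contained in the Gaussian pyramid, and the sequence converges to that pyramid exactly when each nonzero eigenvalue tends to one. The inclusion is an asymptotic Riemannian form of Caffarelli's contraction theorem, with the sharp constant and a dimension-free error bound. It applies to all closed $n$-manifolds with Ricci curvature at least $n-1$ and sectional curvature $o(\sqrt n)$. Minimal $n$-submanifolds of unit spheres with Ricci curvature at least $(1-o(1))n$ have the same limit as the round sphere. A weighted hyperbolic plane shows that no fixed positive bound on the curvature can replace asymptotic flatness.
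\end{abstract}

\maketitle

\section{Introduction}

On the round sphere $S^n(\sqrt n)$, any fixed number of coordinates become independent standard Gaussian variables as $n\to\infty$. Gromov's theory of pyramids turns this fact into a statement about all Lipschitz observables at once \cite{Gro,Shi}. An \emph{mm-space} is a complete separable metric space with a Borel probability measure of full support. One such space \emph{dominates} another if it maps to it by a measure-preserving $1$-Lipschitz map. The spaces dominated by $X$ form a pyramid $\Pyr(X)$, and pyramids form a compact space under weak convergence. Write $\Gamma^m\coloneqq(\R^m,|\cdot|,\gamma^m)$ for the standard Gaussian space. The \emph{Gaussian pyramid} $\PG$ is the closure of $\bigcup_m\Pyr(\Gamma^m)$ in the box distance, and Shioya proved that $\Pyr(S^n(\sqrt n))\to\PG$ \cite[Theorem~7.40]{Shi}.

Gaussian limits were later found for Stiefel manifolds of small rank \cite{ST}, for ellipsoids \cite{KS}, and recently for the compact classical groups \cite{CSUY}. Yokota determined four limit regimes for beta distributions on the Poincar\'e ball \cite{Yok}, and studied other radial hyperbolic measures in \cite{Yok2}. Exactly one of the four regimes is Gaussian, and it is the one in which the curvature of the rescaled ball tends to zero. All these results concern explicit spaces. They leave open which intrinsic properties force a Gaussian limit.

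A positive lower Ricci bound is the first candidate. It gives Gaussian isoperimetry \cite{BL}, which controls one Lipschitz function at a time. A pyramid, however, records the joint laws of arbitrarily many functions. For uniformly log-concave measures on Euclidean space these are controlled by Caffarelli's theorem, which provides a contraction from the Gaussian space \cite{Caf}. E.~Milman conjectured Riemannian versions of that theorem \cite{Mil}. They were disproved by Aryan \cite{Ary} and, in the weighted case, also by Dudarov and Mikulincer \cite{DM}. Lipschitz transport maps are known on two-spheres \cite{AHZ} and in perturbative settings \cite{FMS,GS}. We show that the comparison becomes true in the pyramid limit when the Ricci bound is combined with vanishing curvature.

A \emph{weighted manifold} is a connected complete Riemannian manifold $M$ without boundary, with a probability measure $\mu=e^{-V}\mathrm{vol}$, where $V$ is smooth. Put $\Ric_V\coloneqq\Ric+\Hess V$. When $\Ric_V$ has a positive lower bound, $L\coloneqq\Delta-\nabla V\cdot\nabla$ has discrete spectrum. We list the eigenvalues of $-L$ with multiplicity as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Let $\Rm$ be the curvature tensor, and put
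\[
\hh(x)\coloneqq\sup\{\|\Rm(a,b)\|_\HS\mid a,b\in T_xM,\ |a|=|b|=1\}.
\]
This is the largest holonomy per unit area of an infinitesimal loop at $x$. For $\rho>0$, put
\[
\alpha_M(\rho)\coloneqq\mu\bigl(\{x\mid \hh(x')>\rho^{-2}\text{ for some $x'$ with }d(x,x')<2\rho\}\bigr).
\]
We call a sequence $(M_n)$ \emph{asymptotically flat} if $\alpha_{M_n}(\rho)\to0$ for every $\rho>0$. This holds in particular if $\sup_{M_n}\hh\to0$. For $S^n(\sqrt n)$ one has $\hh=\sqrt2/n$. The condition plays the role of Lindeberg's condition: the Ricci curvature is a sum of sectional curvatures, each of which must be negligible.

\begin{thm}[Gaussian limit theorem]\label{thm:main}
Let $(M_n)$ be an asymptotically flat sequence of weighted manifolds, of arbitrary dimensions, with $\Ric_{V_n}\ge1-o(1)$.
\begin{enumerate}
\item Every weak subsequential limit of $\Pyr(M_n)$ is contained in $\PG$.
\item $\Pyr(M_n)\to\PG$ weakly if and only if $\lambda_k(M_n)\to1$ for every $k\ge1$.
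\end{enumerate}
\end{thm}

Nothing is assumed about symmetry, topology, injectivity radius, or derivatives of the curvature. Part (i) has the following quantitative form. We equip $B_R^N\coloneqq[-R,R]^N$ with the norm $\|\cdot\|_\infty$ and write $W_1$ for the Kantorovich distance.

\begin{thm}[Dimension-free comparison]\label{thm:rate}
Let $M$ be a weighted manifold with $\Ric_V\ge1$ and $\hh\le h$, where $0<h\le1/16$. Let $R\ge1$, and let $f\colon M\to B_R^N$ be $1$-Lipschitz. Then there are $m\ge1$ and a $1$-Lipschitz map $G\colon\Gamma^m\to B_R^N$ such that
\[
W_1(f_*\mu,G_*\gamma^m)\le C(N,R)\bigl(h\log(1/h)\bigr)^{1/(N+2)}.
\]
\end{thm}

For unweighted manifolds, with the normalized volume measure, we obtain the following. Here $cM$ denotes $M$ with all distances multiplied by $c$.

\begin{cor}\label{cor:closed}
Let $M_n$ be a closed connected Riemannian manifold of dimension $n$ with $\Ric\ge(1-o(1))n$.
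\begin{enumerate}
\item If $\sup|\sec|=o(\sqrt n)$, then every weak subsequential limit of $\Pyr(\sqrt nM_n)$ is contained in $\PG$. The sequence converges to $\PG$ if and only if $\lambda_k(M_n)/n\to1$ for every $k\ge1$.
\item If each $M_n$ has a minimal isometric immersion into a unit sphere of some dimension, then $\Pyr(\sqrt nM_n)\to\PG$.
\end{enumerate}
\end{cor}

Part (i) says that the round sphere is the largest such manifold in the limit, as Milman's conjecture would have predicted. Every Gaussian inequality that is stable under domination and limits therefore holds asymptotically with its sharp constant. One example is the Gaussian bound on the separation distance of any number of sets. Under $\Ric_V\ge1$ alone, that bound fails already for three sets (Theorem~\ref{thm:sharp}).

Theorem~\ref{thm:variance} refines the inclusion when the Ricci bound underestimates the concentration, as it does for the classical groups. Table~\ref{tab} collects these cases.

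\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccl@{}}
\toprule
family & scale & weak limits & result\\
\midrule
$\Ric\ge n-1$, $|\sec|=o(\sqrt n)$ & $\sqrt n$ & $\subset\PG$ & Corollary~\ref{cor:closed}\\
minimal in a sphere, $\Ric\ge(1-o(1))n$ & $\sqrt n$ & $=\PG$ & Corollary~\ref{cor:closed}\\
simple Lie groups, $\Ric=1$, rank $\to\infty$ & $1$ & $\subset2^{-1/2}\PG$ & Proposition~\ref{prop:groups}\\
weighted hyperbolic plane $\times\ \Gamma^n$ & $1$ & $\not\subset\PG$ & Theorem~\ref{thm:sharp}\\
\bottomrule
\end{tabular}
\medskip
\caption{Three asymptotically flat families and one family of fixed curvature.}\label{tab}
\end{table}

The proof does not construct a transport map onto $M$. It constructs a map that reproduces the integrals of $J$ prescribed functions. We run a random walk approximating the diffusion generated by $L$ and split each step into two parts. A part of dimension at most $J$ is driven by Gaussian variables, and the rest is frozen. The splitting is chosen so that the frozen noise does not move the $J$ integrals to first order. Because only $J$ directions are resampled, all trajectories with the same frozen noise stay in a cloud whose size does not depend on $\dim M$. The holonomy across this cloud is negligible. The Ricci bound then makes the endpoint an almost $1$-Lipschitz function of the Gaussian variables.

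Several ingredients have earlier sources. Parallel coupling and its second-variation analysis belong to the method of Kendall and Cranston \cite{Ken,Cra}. Mikulincer and Shenfeld used Wiener space as the source of a transport map \cite{MS}. Choosing the noise so as to annihilate finitely many martingales is a device from Eldan's stochastic localization \cite{Eld,EKZ}. Our clouds can be seen as an approximate substitute, with several constraints, for Klartag's needles \cite{Kla}. Lemma~\ref{lem:trunc} is related to the Lusin-type approximation in \cite{ABT}. The Gaussian behavior of almost extremal eigenfunctions, used for the lower inclusion, is due to Bertrand and Fathi \cite{BF}. The main new result is the upper inclusion.

\section{Preliminaries}

For linear maps, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The letter $C$ denotes absolute constants.

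\subsection{Pyramids}

A \emph{pyramid} is a nonempty box-closed family of mm-spaces that is downward closed and directed under domination \cite{Shi}.

\begin{defn}[Measurements {\cite{OS}}]
The \emph{$(N,R)$-measurement} $\MM(\Pyr;N,R)$ is the set of probability measures $\nu$ on $B_R^N$ with $(\operatorname{supp}\nu,\|\cdot\|_\infty,\nu)\in\Pyr$. For $\Pyr=\Pyr(X)$, it consists of the laws of the $1$-Lipschitz maps $X\to B^N_R$.
\end{defn}

\begin{defn}[Separation {\cite{OS}}]
For $\kappa=(\kappa_0,\dots,\kappa_N)$, let $\Sep(X;\kappa)$ be the supremum of $\min_{i\ne j}d(A_i,A_j)$ over Borel sets $A_i$ of measure at least $\kappa_i$. Put
\[\Sep(\Pyr;\kappa)\coloneqq\lim_{t\downarrow0}\sup_{X\in\Pyr}\Sep(X;\kappa_0-t,\dots,\kappa_N-t).\]
\end{defn}

On $B_R^N$, the Prokhorov distance and $W_1$ are uniformly equivalent. We state the following known facts with $W_1$.

\begin{prop}\label{prop:pyr}
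Every sequence of pyramids has a weakly convergent subsequence \cite{Shi}, and the following hold.
\begin{enumerate}
\item Measurements are compact. Moreover, $\Pyr_n\to\Pyr$ if and only if all their $(N,R)$-measurements converge in the Hausdorff distance \cite[Lemma~3.6]{OS}.
\item If $\MM(\Pyr;N,N)\subset\MM(\mathcal Q;N,N)$ for all $N$, then $\Pyr\subset\mathcal Q$ \cite[Lemma~6.17]{Shi}.
\item If $\Pyr_n\to\Pyr$ and $c_n\to c>0$, then $c_n\Pyr_n\to c\Pyr$ \cite[Lemma~4.11]{Yok}.
\item Let $\Pyr(X_n)\to\Pyr$, and let $Y$ be a compact mm-space. Let $f_n\colon A_n\to Y$ be Borel maps on sets $A_n\subset X_n$ of measure tending to one. Suppose that $d(f_n(x),f_n(x'))\le d(x,x')+o(1)$ uniformly and that the image measures converge weakly to $\mu_Y$. Then $Y\in\Pyr$ \cite[Lemmas~3.16 and~3.18]{Yok}.
\item If $\Pyr(X_n)\to\Pyr$, then \cite[Theorem~1.1]{OS}
\[\Sep(\Pyr;\kappa)=\lim_{t\downarrow0}\limsup_{n\to\infty}\Sep(X_n;\kappa_0-t,\dots,\kappa_N-t).\]
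\end{enumerate}
\end{prop}

\subsection{The heat semigroup}

Let $\Ric_V\ge1$ and $P_t\coloneqq e^{tL}$. Then $P_t1=1$ and $\lambda_1\ge1$. We also use the gradient estimate, Wang's Harnack inequality, and the integrated Bochner inequality \cite{BGL,Wan}:
\begin{align}
|\nabla P_tu|&\le e^{-t}P_t|\nabla u| &&(u\in W^{1,2}(\mu)),\label{eq:grad}\\
(P_1u(y))^2&\le P_1(u^2)(x)\,e^{d(x,y)^2/2} &&(u\in L^2(\mu)),\label{eq:harnack}\\
\int\|\Hess u\|_\HS^2\,d\mu&\le\int\bigl((Lu)^2-|\nabla u|^2\bigr)\,d\mu &&(u\in\operatorname{Dom}L).\label{eq:bochner}
\end{align}

\subsection{Two probabilistic estimates}

\begin{lem}[Densities along geodesics]\label{lem:density}
Let $1<p\le2$, let $\nu\le2\gamma^m$ be a probability measure, and let $(X,Y)$ be a $W_p$-optimal coupling of $\gamma^m$ and $\nu$. Then the law of $(1-t)X+tY$ is at most $2\gamma^m$ for $0\le t\le1$.
\end{lem}
\begin{proof}
Since $\gamma^m$ is log-concave, the functional $\int\varrho^q\,d\gamma^m$ of the density $\varrho$ is convex along $W_p$-geodesics for every $q>1$ \cite[Theorem~9.4.12]{AGS}. It is at most $2^q$ at both ends. Let $q\to\infty$.
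\end{proof}

\begin{lem}[Maximal inequality]\label{lem:max}
Let $X_0=0,X_1,\dots,X_K$ be nonnegative and adapted to a filtration $(\FF_k)$. If $a\ge0$ and $\E[X_{k+1}\mid\FF_k]\le X_k+a$ for all $k$, then $\E\max_k\sqrt{X_k}\le2\sqrt{aK}$.
\end{lem}
\begin{proof}
Stopping when $X_k\ge t^2$ gives $\PP(\max_k\sqrt{X_k}\ge t)\le\min\{1,aK/t^2\}$. Integrate over $t>0$.
\end{proof}

\section{The upper inclusion}\label{sec:upper}

We first reduce the Lipschitz condition on Gaussian space to an integral bound on the gradient. We then construct the cloud and estimate its size, its derivative, and its distribution.

\begin{lem}[Lipschitz approximation]\label{lem:trunc}
Let $F\colon\R^m\to[-R,R]$ be locally Lipschitz, and let $\sigma>0$. Then
\[
\inf_G\int|F-G|\,d\gamma^m\le\frac{4R}\sigma\int(|\nabla F|-\sigma)_+\,d\gamma^m,
\]
where $G$ ranges over the $\sigma$-Lipschitz functions with values in $[-R,R]$.
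\end{lem}
\begin{proof}
Dividing $F$ by $\sigma$, we may assume $\sigma=1$. Clipping shows that the restriction on the values of $G$ can be dropped. The $1$-Lipschitz functions form a convex set invariant under adding constants. By the Hahn--Banach theorem and Kantorovich duality, the infimum equals
\[
\sup\Bigl\{\int F\beta\,d\gamma^m-W_1\bigl(\gamma^m,(1+\beta)\gamma^m\bigr)\Bigm||\beta|\le1,\ \int\beta\,d\gamma^m=0\Bigr\}.
\]
Fix such a $\beta$, put $\nu\coloneqq(1+\beta)\gamma^m$, and take $(X,Y)$ as in Lemma~\ref{lem:density}. Each $X_t\coloneqq(1-t)X+tY$ has an absolutely continuous law. Hence, almost surely, $F$ is differentiable at $X_t$ for almost every $t$, and
\[
F(Y)-F(X)\le|X-Y|+2R\int_0^1(|\nabla F(X_t)|-1)_+\,dt.
\]
Indeed, this follows by integration when $|X-Y|\le2R$, and from $|F|\le R$ otherwise. Taking expectations gives
\[
\int F\beta\,d\gamma^m\le W_p(\gamma^m,\nu)+4R\int(|\nabla F|-1)_+\,d\gamma^m.
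\]
Finally, $W_p(\gamma^m,\nu)\to W_1(\gamma^m,\nu)$ as $p\downarrow1$.
\end{proof}

\subsection{Geometry of nearby pairs}

For the rest of this section, fix a weighted manifold $M$ of dimension $d$ with $\Ric_V\ge1$, and numbers
\[
\rho\ge4,\qquad T\ge1,\qquad R\ge1,\qquad0<\varepsilon\le1,\qquad\alpha>\alpha_M(\rho).
\]
Choose a compact set $A$ with $\mu(A)\ge1-\alpha$ such that $\hh\le\rho^{-2}$ on its open $2\rho$-neighborhood. Choose an open set $\OO$ with smooth, possibly empty, boundary, lying between the $1$- and $2$-neighborhoods of $A$. The set
\[
\mathcal K\coloneqq\{(o,\xi)\in TM\mid o\in\overline\OO,\ |\xi|\le\rho\}
\]
is compact. For $(o,\xi)\in\mathcal K$, put $c(s)\coloneqq\exp_o(s\xi)$ and $y\coloneqq c(1)$. Let $\tau_\xi\colon T_oM\to T_yM$ be parallel transport along $c$. We identify vector fields along $c$ with curves in $T_oM$ by parallel transport. Keeping track of $\xi$, and not only of $y$, avoids the cut locus.

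\begin{lem}[Holonomy and second variation]\label{lem:geom}
The map $(o,\xi)\mapsto(o,y)$ is a local diffeomorphism on a neighborhood $\mathcal U$ of $\mathcal K$. Give $\mathcal U$ the metric pulled back from $M\times M$. At each point of $\mathcal K$, the following hold.
\begin{enumerate}
\item Let $\Omega(v)$ be the covariant derivative of $\tau_\xi$ when $o$ is fixed and $y$ moves with velocity $v$. Then $\|\Omega(v)\|_\HS\le2|v|/\rho$.
\item Let $q\coloneqq|\xi|^2$, let $a,a'\in T_oM$, and put $\mathbf a\coloneqq(a,\tau_\xi a')$ and $Y(s)\coloneqq(1-s)a+sa'$. Then $dq(\mathbf a)=2\langle\xi,a'-a\rangle$ and
\[
\Hess q(\mathbf a,\mathbf a)\le2\int_0^1\bigl(|Y'|^2-\langle\Rm(Y,\dot c)\dot c,Y\rangle\bigr)\,ds.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Along $c$ we have $\hh\le\rho^{-2}$, so $\|\Rm(\cdot,\dot c)\dot c\|\le1$. A Jacobi field $X$ with $X(0)=0$ and $X(1)=v$ thus satisfies $|X''|\le|X|$. The Green function of $[0,1]$ gives $\max|X|\le|v|+\frac18\max|X|$, so $\max|X|\le2|v|$. Taking $v=0$ shows that $y$ is not conjugate to $o$, which proves the first assertion.

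For (i), vary $c$ through geodesics from $o$, with parameter $t$ and variation field $X$. If $Z$ is parallel along each of them and has a fixed initial value, then $\nabla_s\nabla_tZ=\Rm(\dot c,X)Z$. Hence $\tau_\xi^{-1}\Omega(v)=\int_0^1\Rm(\dot c,X)\,ds$, whose Hilbert--Schmidt norm is at most $\rho^{-2}\cdot\rho\cdot2|v|$.

For (ii), note that $q=\int_0^1|\dot c|^2\,ds$. The first variation formula gives $dq$. Along a geodesic of $\mathcal U$ both endpoints move geodesically, so $\Hess q(\mathbf a,\mathbf a)$ is twice the index form of the Jacobi field with boundary values $a,a'$. The index form is positive on fields vanishing at both ends, because $1<\pi^2$. The Jacobi field therefore minimizes it among fields with these boundary values.
\end{proof}

\subsection{Construction of the cloud}

Fix a smooth $1$-Lipschitz map $f\colon M\to B_R^N$. Choose points $z_1,\dots,z_J\in B_R^N$, with $J\le(3R/\varepsilon)^N$, whose open $\varepsilon$-balls cover $B_R^N$. Let $\psi=(\psi_1,\dots,\psi_J)$ be a subordinate smooth partition of unity. A $1$-Lipschitz function $g$ with $g(0)=0$ is bounded by $R$ and lies within $\varepsilon$ of $\sum_jg(z_j)\psi_j$. Thus probability measures on $B_R^N$ satisfy
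\begin{equation}\label{eq:partition}
W_1(\nu,\nu')\le2\varepsilon+R\Bigl\|\int\psi\,d\nu-\int\psi\,d\nu'\Bigr\|_{\ell^1}.
\end{equation}

Fix a smooth bounded odd function $\theta$ on $\R$ with $\int\theta^2\,d\gamma^1=1$ and $|\theta'|\le1+1/\rho$. A multiple of $\tanh(t/\ell)$ with $\ell$ large will do. We apply $\theta$ to vectors coordinatewise. Let $K$ be a large integer, and put
\[
\delta\coloneqq T/K,\qquad u_k=(u_{k,1},\dots,u_{k,J})\coloneqq P_{T-k\delta}(\psi\circ f).
\]
We shall let $K\to\infty$ with all other data fixed. The constants in $O(\cdot)$ may depend on those data, including $M$, but not on $K$, on $k$, or on the random sample. They disappear in the limit, which is why the final bound is dimension-free.

There are two independent sources of randomness. The \emph{frozen noise} is $\omega=(o_0,b_0,\dots,b_{K-1})$. Here $o_0$ has law $\mu$, the vector $b_k$ is conditionally uniform on the sphere of radius $\sqrt d$ in $T_{o_k}M$, and
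\begin{equation}\label{eq:o}
o_{k+1}\coloneqq\exp_{o_k}\bigl(\sqrt{2\delta}\,b_k-\delta\nabla V(o_k)\bigr).
\end{equation}
The \emph{Gaussian noise} is $w=(w_0,\dots,w_{K-1})\in(\R^J)^K$, with law $\gamma\coloneqq\gamma^{JK}$. The symbols $\E$ and $\PP$ refer to both sources together. Let $\FF_k$ be generated by $o_0$ and by $b_i,w_i$ for $i<k$.

We define $\xi_k\in T_{o_k}M$ and $y_k\coloneqq\exp_{o_k}\xi_k$ recursively, starting from $\xi_0=0$. The recursion runs up to the stopping time
\[
\zeta\coloneqq\min\{k\mid k=K,\text{ or }o_k\notin\OO,\text{ or }|\xi_k|\ge\rho\}.
\]
At stage $k$, form the $J$ vectors
\begin{equation}\label{eq:a}
a_{k,j}\coloneqq\int\mathbf 1_{\{k<\zeta\}}\,\tau_{\xi_k}^{-1}\nabla u_{k,j}(y_k)\,d\gamma(w)\in T_{o_k}M.
\end{equation}
They depend only on $o_0,b_0,\dots,b_{k-1}$. The Gram--Schmidt procedure gives, in a Borel way, a partial isometry $E_k\colon\R^J\to T_{o_k}M$ whose range is their span. Put
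\[
\Pi_k\coloneqq E_kE_k^*,\qquad\eta_k\coloneqq(I-\Pi_k)b_k+E_k\theta(w_k).
\]
On $\{k<\zeta\}$, set
\begin{equation}\label{eq:y}
y_{k+1}\coloneqq\exp_{y_k}\bigl(\sqrt{2\delta}\,\tau_{\xi_k}\eta_k-\delta\nabla V(y_k)\bigr).
\end{equation}
The steps \eqref{eq:o} and \eqref{eq:y} form a geodesic of length $O(\sqrt\delta)$ in $M\times M$. For large $K$, it lifts to a geodesic of $\mathcal U$ starting at $(o_k,\xi_k)$. Its endpoint defines $(o_{k+1},\xi_{k+1})$.

Two properties will be used repeatedly. First, $\eta_k$ is bounded, and given $\FF_k$ it has mean zero and covariance $I$. Second, $o_k$ and $E_k$ do not depend on $w$. Hence, for fixed $\omega$, the set $\{w\mid k\le\zeta\}$ is open, and $\xi_k,y_k$ are smooth functions of $w_0,\dots,w_{k-1}$ on it.

Let $\chi_0$ equal $1$ on $[0,1/4]$, vanish on $[1/2,\infty)$, and be affine in between. Put
\[
\chi\coloneqq\mathbf 1_{\{o_0,\dots,o_K\in\OO\}}\,\chi_0\Bigl(\max_{k\le\zeta}|\xi_k|/\rho\Bigr).
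\]
If $\chi>0$, then $\zeta=K$, and we put $F\coloneqq\chi f(y_K)$. Otherwise put $F\coloneqq0$. For each $\omega$, the map $F\colon\R^{JK}\to B_R^N$ is locally Lipschitz. To see this, we may assume that all $o_k$ lie in $\OO$. Near a point where $\max_{k\le\zeta}|\xi_k|<\rho$, the whole trajectory is smooth. Near a point where this maximum exceeds $\rho/2$, the map vanishes.

\subsection{Size, derivative, and distribution}

\begin{lem}[Size of the cloud]\label{lem:size}
We have
\[
\PP(\chi<1)\le\frac{C\sqrt{JT}}\rho+e^T\sqrt{2\alpha}+O(\sqrt\delta).
\]
\end{lem}
\begin{proof}
On $\{k<\zeta\}$, apply Lemma~\ref{lem:geom}(ii) with $a=b_k$ and $a'=\eta_k$. Then
\[
Y(s)=(I-\Pi_k)b_k+(1-s)\Pi_kb_k+sE_k\theta(w_k).
\]
Given $\FF_k$, the mean of $|Y'|^2$ is at most $2J$, and the covariance of $Y(s)$ is $I-2s(1-s)\Pi_k$. Since $\|\Rm(\cdot,\dot c)\dot c\|\le1$, the conditional mean of $\Hess q(\mathbf a,\mathbf a)$ is at most $5J-2\int_0^1\Ric(\dot c,\dot c)\,ds$. The drift terms in \eqref{eq:o} and \eqref{eq:y} contribute $-2\delta\int_0^1\Hess V(\dot c,\dot c)\,ds$ to the first variation. Taylor's formula in $\mathcal U$ gives
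\[
\E\bigl[|\xi_{k+1}|^2\bigm|\FF_k\bigr]-|\xi_k|^2\le5J\delta-2\delta\int_0^1\Ric_V(\dot c,\dot c)\,ds+O(\delta^{3/2})\le6J\delta
\]
for large $K$. Lemma~\ref{lem:max}, applied to $|\xi_{k\wedge\zeta}|^2$, yields $\PP(\max_{k\le\zeta}|\xi_k|>\rho/4)\le C\sqrt{JT}/\rho$.

It remains to bound the probability that $(o_k)$ leaves $\OO$. Let $\varphi$ solve $L\varphi=\varphi$ in $\OO$ with boundary value $1$, and extend it by $1$ outside $\OO$. Then $0\le\varphi\le1$. The Dirichlet principle, with competitor $\min\{1,d(\cdot,A)\}$, gives $\int\varphi^2\,d\mu\le2\alpha$. Let $\zeta'$ be the first $k$ with $o_k\notin\OO$ or $k=K$.

Apply Taylor's formula to a smooth extension $\widetilde\varphi$ of $\varphi|_{\overline\OO}$. Before time $\zeta'$, the increments of $e^{-k\delta}\widetilde\varphi(o_k)$ have conditional mean $O(\delta^{3/2})$. At an exit from $\OO$, we have $\widetilde\varphi-\varphi=O(\sqrt\delta)$. Therefore
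\[
e^{-T}\PP(o_{\zeta'}\notin\OO)\le\E\bigl[e^{-\zeta'\delta}\varphi(o_{\zeta'})\bigr]=\int\varphi\,d\mu+O(\sqrt\delta)\le\sqrt{2\alpha}+O(\sqrt\delta).\qedhere
\]
\end{proof}

We next compute the derivative $D_k\colon\R^{JK}\to T_{y_k}M$ of $y_k$ with respect to $w$. Work on $\{k<\zeta\}$. Let $z$ be the step vector in \eqref{eq:y}, and let $U_k$ be parallel transport along that step. Vary $w$ in a direction $\dot w=(\dot w_0,\dots,\dot w_{K-1})$, and put $v\coloneqq D_k\dot w$. Because $E_k$ does not depend on $w$, the covariant derivative of $z$ is
\[
\dot z=\sqrt{2\delta}\,\Omega(v)\eta_k-\delta(\Hess V)v+\sqrt{2\delta}\,\tau_{\xi_k}E_k\operatorname{diag}(\theta'(w_k))\dot w_k.
\]
The Jacobi equation gives
\[
U_k^{-1}D_{k+1}\dot w=\bigl(I-\tfrac12\Rm(\cdot,z)z+O(\delta^{3/2})\bigr)v+(I+O(\delta))\dot z.
\]
Consequently,
\begin{equation}\label{eq:D}
D_{k+1}\dot w=U_k(A_kD_k\dot w+B_k\dot w_k),
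\end{equation}
where, with $\tau=\tau_{\xi_k}$ and for large $K$,
\begin{gather}
A_kv=v+\sqrt{2\delta}\,\Omega(v)\eta_k-\delta(\Hess V)v-\delta\,\Rm(v,\tau\eta_k)\tau\eta_k+O(\delta^{3/2})v,\label{eq:A}\\
\|B_k\|^2\le2\delta(1+1/\rho)^2(1+O(\delta))\le(2\delta-\delta^2)(1+2/\rho)^2.\label{eq:B}
\end{gather}
We compare $D_k$ with a discrete damped parallel transport. Put $\bar A_k\coloneqq I-\delta\Ric_V(y_k)$. Define $\bar D_k$ by the recursion \eqref{eq:D} with $\bar A_k$ in place of $A_k$, starting from $\bar D_0=0$.

\begin{lem}[Derivative of the cloud]\label{lem:der}
For large $K$, we have $\|\bar D_k\|\le1+2/\rho$ for all $k\le\zeta$. There is a random variable $\mathcal E\ge0$ with $\E\mathcal E\le CR\sqrt{JT}/\rho$ such that, almost surely,
\begin{equation}\label{eq:gradF}
|\nabla_wF_i|\le\mathbf 1_{\{\zeta=K\}}|\bar D_K^*\nabla f_i(y_K)|+\mathcal E\qquad(1\le i\le N).
\end{equation}
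\end{lem}
\begin{proof}
The tensor $\Ric_V\ge1$ is bounded on compact sets, so $\|\bar A_k\|\le1-\delta$ for large $K$. The vector $\bar D_k\dot w$ involves only $\dot w_0,\dots,\dot w_{k-1}$. Hence
\[
\bar D_{k+1}\bar D_{k+1}^*=U_k\bigl(\bar A_k\bar D_k\bar D_k^*\bar A_k+B_kB_k^*\bigr)U_k^{-1}.
\]
Take norms and traces, and use \eqref{eq:B} and $\operatorname{rank}B_k\le J$. Induction gives $\|\bar D_k\|\le1+2/\rho$ and $\|\bar D_k\|_\HS^2\le J(1+2/\rho)^2\le4J$.

The difference $\Xi_k\coloneqq D_k-\bar D_k$ satisfies $U_k^{-1}\Xi_{k+1}=\bar A_k\Xi_k+(A_k-\bar A_k)D_k$. Here $\bar A_k$, $\Xi_k$, and $D_k$ are $\FF_k$-measurable. By \eqref{eq:A} and Lemma~\ref{lem:geom}(i),
\begin{align*}
\E[A_k-\bar A_k\mid\FF_k]&=O(\delta^{3/2}),\\
\E\bigl[|(A_k-\bar A_k)v|^2\bigm|\FF_k\bigr]&=2\delta\|\Omega(v)\|_\HS^2+O(\delta^{3/2})|v|^2\le\Bigl(\frac{8\delta}{\rho^2}+O(\delta^{3/2})\Bigr)|v|^2.
\end{align*}
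Since $\|D_k\|_\HS^2\le2\|\Xi_k\|_\HS^2+8J$, we obtain on $\{k<\zeta\}$
\[
\E\bigl[\|\Xi_{k+1}\|_\HS^2\bigm|\FF_k\bigr]\le\Bigl((1-\delta)^2+\frac{16\delta}{\rho^2}+O(\delta^{3/2})\Bigr)\|\Xi_k\|_\HS^2+\frac{64J\delta}{\rho^2}+O(\delta^{3/2}).
\]
As $\rho\ge4$, the right-hand side is at most $\|\Xi_k\|_\HS^2+65J\delta/\rho^2$ for large $K$. By Lemma~\ref{lem:max}, the variable $\Xi\coloneqq\max_{k\le\zeta}\|\Xi_k\|_\HS$ has mean at most $C\sqrt{JT}/\rho$.

By the Gauss lemma, the slope of $w\mapsto|\xi_k|$ is at most $\|D_k\|\le2+\Xi$. Hence $|\nabla_w\chi|\le4(2+\Xi)/\rho$ almost everywhere. The product rule gives \eqref{eq:gradF} with $\mathcal E\coloneqq\Xi+4R(2+\Xi)/\rho$.
\end{proof}

So far any choice of $E_k$ depending on the past frozen noise would have served. The choice \eqref{eq:a} is used only in the next lemma. It shows that a single frozen sample already gives the right integrals.

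\begin{lem}[Distribution of the cloud]\label{lem:balance}
We have
\[
\E\Bigl\|\int\psi(F)\,d\gamma-\int\psi(f)\,d\mu\Bigr\|_{\ell^1}\le2\,\PP(\chi<1)+\sqrt J\,e^{-T}+O(\sqrt\delta).
\]
\end{lem}
\begin{proof}
Fix $j$. The function $P_t(\psi_j\circ f)$ is smooth on $[0,T]\times M$. On $\{k<\zeta\}$, Taylor's formula and the heat equation give, with $\tau=\tau_{\xi_k}$,
\begin{multline*}
u_{k+1,j}(y_{k+1})-u_{k,j}(y_k)=\sqrt{2\delta}\,\langle\tau^{-1}\nabla u_{k,j}(y_k),\eta_k\rangle\\
+\delta\bigl(\Hess u_{k,j}(\tau\eta_k,\tau\eta_k)-\Delta u_{k,j}(y_k)\bigr)+O(\delta^{3/2}).
\end{multline*}
Multiply by $\mathbf 1_{\{k<\zeta\}}$ and sum over $k$. The second terms are martingale differences of size $O(\delta)$, so their sum has $L^2$-norm $O(\sqrt\delta)$. The remainders also sum to $O(\sqrt\delta)$.

Each first term has $\gamma$-integral zero for every $\omega$. Its part containing $E_k\theta(w_k)$ integrates to zero, because $\theta$ is odd and the other factors do not involve $w_k$. Its other part integrates to $\sqrt{2\delta}\,\langle a_{k,j},(I-\Pi_k)b_k\rangle$, which vanishes because $\Pi_ka_{k,j}=a_{k,j}$. Since $y_0=o_0$, we conclude that
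\[
\E\Bigl\|\int u_\zeta(y_\zeta)\,d\gamma-P_T(\psi\circ f)(o_0)\Bigr\|_{\ell^1}=O(\sqrt\delta).
\]
Both $u_\zeta(y_\zeta)$ and $\psi(F)$ are probability vectors, and they agree on $\{\chi=1\}$. Finally, $o_0$ has law $\mu$ and $\lambda_1\ge1$, so
\[
\E\Bigl\|P_T(\psi\circ f)(o_0)-\int\psi(f)\,d\mu\Bigr\|_{\ell^1}\le e^{-T}\sum_j\|\psi_j\circ f\|_{L^2(\mu)}\le\sqrt J\,e^{-T}.\qedhere
\]
\end{proof}

For $\sigma>0$, let $\mathsf d_\sigma(f)$ be the $W_1$-distance from $f_*\mu$ to $\MM(\sigma\PG;N,R)$. For fixed $\omega$, apply \eqref{eq:partition} to $f_*\mu$ and $F_*\gamma$, and Lemma~\ref{lem:trunc} to each coordinate of $F$. Averaging over $\omega$ and using Lemmas~\ref{lem:size} and~\ref{lem:balance}, we obtain
\begin{multline}\label{eq:master}
\mathsf d_\sigma(f)\le2\varepsilon+CR\Bigl(\frac{\sqrt{JT}}\rho+e^T\sqrt\alpha+\sqrt J\,e^{-T}\Bigr)\\
+\frac{4R}\sigma\sum_{i=1}^N\limsup_{K\to\infty}\E(|\nabla_wF_i|-\sigma)_+.
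\end{multline}

\begin{prop}[Upper inclusion for measurements]\label{prop:est}
Every $1$-Lipschitz map $f\colon M\to B_R^N$ satisfies
\[
\mathsf d_1(f)\le2\varepsilon+CR\Bigl(\frac{NR\sqrt{JT}}\rho+e^T\sqrt{\alpha_M(\rho)}+\sqrt J\,e^{-T}\Bigr),
\]
where $J\le(3R/\varepsilon)^N$.
\end{prop}
\begin{proof}
If $f$ is smooth, Lemma~\ref{lem:der} gives $\E(|\nabla_wF_i|-1)_+\le2/\rho+\E\mathcal E\le CR\sqrt{JT}/\rho$. Insert this into \eqref{eq:master} and let $\alpha\downarrow\alpha_M(\rho)$. In general, $P_tf$ is smooth, takes values in $B_R^N$, and is $1$-Lipschitz by \eqref{eq:grad}. It tends to $f$ in $L^1(\mu)$ as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $\rho\coloneqq h^{-1/2}$ and $T\coloneqq\log\rho$. Then $\alpha_M(\rho)=0$, and Proposition~\ref{prop:est} gives
\[
\mathsf d_1(f)\le2\varepsilon+C(N,R)\,\varepsilon^{-N/2}\sqrt{h\log(1/h)}.
\]
Choose $\varepsilon\coloneqq(h\log(1/h))^{1/(N+2)}$. The approximating measures in the proof of \eqref{eq:master} have the form $G_*\gamma^{JK}$ with $G$ $1$-Lipschitz, as required.
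\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Rescaling by factors tending to one, we may assume $\Ric_{V_n}\ge1$. This does not change the weak limits, by Proposition~\ref{prop:pyr}(iii). It preserves asymptotic flatness, because $\alpha_M$ is nondecreasing and $\alpha_{cM}(c\rho)=\alpha_M(\rho)$.

Fix $N$ and $R\ge1$. In Proposition~\ref{prop:est}, let successively $n\to\infty$, $\rho\to\infty$, $T\to\infty$, and $\varepsilon\to0$. It follows that $\mathsf d_1(f)\to0$ uniformly over the $1$-Lipschitz maps $f\colon M_n\to B_R^N$. By Proposition~\ref{prop:pyr}(i), every weak subsequential limit $\Pyr$ satisfies $\MM(\Pyr;N,R)\subset\MM(\PG;N,R)$. Proposition~\ref{prop:pyr}(ii) gives $\Pyr\subset\PG$.
\end{proof}

\section{Completion of the Gaussian limit theorem}

\subsection{The spectral criterion}

Eigenvalues close to the Ricci bound give Gaussian coordinates. This step does not use flatness.

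\begin{lem}[Lower inclusion]\label{lem:lower}
Suppose that $\Ric_{V_n}\ge1$ and $\Pyr(M_n)\to\Pyr$. For each $k\ge1$, we have $\Gamma^k\in\Pyr$ if and only if $\lambda_k(M_n)\to1$.
\end{lem}
\begin{proof}
Suppose that $\lambda_k(M_n)\to1$. Let $U_n\colon M_n\to\R^k$ have as coordinates orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$. Put $u\coloneqq\langle a,U_n\rangle$ for a fixed unit vector $a$. Then $\|Lu+u\|_{L^2}\to0$ and $\|\nabla u\|_{L^2}\to1$, while \eqref{eq:bochner} gives $\|\Hess u\|_{L^2}\to0$. The Poincar\'e inequality applied to $|\nabla u|$ shows that $|\nabla u|\to1$ in $L^2$.

Integration by parts shows that $\phi(t)\coloneqq\int e^{itu}\,d\mu_n$ satisfies
\[
\phi'(t)=-t\int|\nabla u|^2e^{itu}\,d\mu_n+o(1)=-t\phi(t)+o(1),
\]
locally uniformly in $t$. Hence the law of $U_n$ tends to $\gamma^k$. By polarization, $dU_n\,dU_n^*\to I$ in $L^1$. Therefore $g_n\coloneqq(\|dU_n\|-1)_+$ satisfies $\beta_n\coloneqq\int g_n^2\,d\mu_n\to0$.

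The map $\widetilde U_n\coloneqq eP_1U_n$ has the same limiting law, and $\|d\widetilde U_n\|\le1+P_1g_n$ by \eqref{eq:grad}. The set $A_n\coloneqq\{P_1(g_n^2)\le\sqrt{\beta_n}\}$ has measure at least $1-\sqrt{\beta_n}$. By \eqref{eq:harnack},
\[
\|d\widetilde U_n\|\le1+\beta_n^{1/4}e^{R^2}
\]
within distance $2R$ of $A_n$. Let $\pi_R$ be the nearest-point projection onto the Euclidean ball of radius $R$. The image of $\pi_R$ has diameter $2R$, so $\pi_R\circ\widetilde U_n$ is $1$-Lipschitz on $A_n$ up to an additive error $o(1)$. By Proposition~\ref{prop:pyr}(iv), this ball with the measure $(\pi_R)_*\gamma^k$ belongs to $\Pyr$. Letting $R\to\infty$ gives $\Gamma^k\in\Pyr$.

Conversely, suppose that $\Gamma^k\in\Pyr$. Let $s_R^2$ be the variance of a standard Gaussian variable clipped to $[-R,R]$. By Proposition~\ref{prop:pyr}(i), there are $k$ functions on $M_n$, each $1$-Lipschitz, whose covariance matrix tends to $s_R^2I$. Their total Dirichlet energy is at most $k$. After centering and orthonormalizing them, the variational principle for sums of eigenvalues gives
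\[
\limsup_{n\to\infty}\,(\lambda_1+\dots+\lambda_k)(M_n)\le k/s_R^2.
\]
Let $R\to\infty$ and use $\lambda_i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
As before, assume $\Ric_{V_n}\ge1$. If $\lambda_k(M_n)\to1$ for every $k$, then every weak subsequential limit contains $\PG$ by Lemma~\ref{lem:lower}, and equals $\PG$ by part (i). Compactness gives convergence of the whole sequence. The converse is the other implication of Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Closed manifolds and minimal submanifolds}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Passing to $\sqrt nM_n$ divides $\hh$, the Ricci lower bound, and the eigenvalues by $n$. Polarization bounds the operator norm of $\Rm(a,b)$, for unit vectors $a,b$, by $C\sup|\sec|$. Hence $\hh\le C\sqrt n\sup|\sec|$ on $M_n$, and (i) follows from Theorem~\ref{thm:main}.

For (ii), let $\II$ be the second fundamental form. For unit vectors $a,b$, minimality and the Gauss equation give
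\begin{gather*}
\|\II(a,\cdot)\|_\HS^2=n-1-\Ric(a,a)=o(n),\\
\|\Rm(a,b)\|_\HS\le\sqrt2+2\|\II(a,\cdot)\|_\HS\|\II(b,\cdot)\|_\HS=o(n).
\end{gather*}
Thus $(\sqrt nM_n)$ is asymptotically flat. The ambient coordinates are eigenfunctions on $M_n$ with eigenvalue $n$, and they span a space of dimension at least $n$. Hence $(1-o(1))n\le\lambda_k(M_n)\le n$ for $1\le k\le n$, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\begin{remark}
A minimal isoparametric hypersurface $M^n\subset S^{n+1}$ with four principal curvatures has $\|\II\|_\HS^2=3n$ \cite{PT}. If all multiplicities tend to infinity, each principal curvature is $o(\sqrt n)$, and Corollary~\ref{cor:closed}(ii) applies. This gives Gaussian limits for inhomogeneous hypersurfaces of Ferus, Karcher, and M\"unzner \cite{FKM}.
\end{remark}

\subsection{Smaller variances}

In Proposition~\ref{prop:est} we bounded $|\bar D_K^*\nabla f_i|$ by the operator norm of $\bar D_K$. One can do better, because only $J$ directions enter at each step. Let $M$ be a closed weighted manifold. On $q$-tensors, put
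\[
\mathcal H_q\coloneqq-\operatorname{tr}\nabla^2+\nabla_{\nabla V}+\sum_{j=1}^q\Ric_V^{(j)},
\]
where $\Ric_V^{(j)}$ acts on the $j$th factor. For an integer $p\ge1$, define
\[
\sigma_p(M)^2\coloneqq\sup_Z\ 2\int_0^\infty\bigl\|e^{-t\mathcal H_{2p}}Z^{\otimes2p}\bigr\|_{L^2(\mu)}^{1/p}\,dt,
\]
where $Z$ ranges over the smooth vector fields with $|Z|\le1$. If $\Ric_V\ge1$, then $\mathcal H_q\ge q$ and $\sigma_p(M)\le1$.

\begin{thm}[Refined upper inclusion]\label{thm:variance}
Let $(M_n)$ be an asymptotically flat sequence of closed weighted manifolds with $\Ric_{V_n}\ge1$. Suppose that $\sigma>0$ and $\limsup_n\sigma_p(M_n)\le\sigma$ for every $p$. Then every weak subsequential limit of $\Pyr(M_n)$ is contained in $\sigma\PG$.
\end{thm}
\begin{proof}
Run the construction of Section~\ref{sec:upper} on a closed manifold $M$. From time $\zeta$ on, continue $(y_k)$ by the rule \eqref{eq:o} with fresh noise, and enlarge $(\FF_k)$ accordingly. Then $U_k$ and $\bar A_k$ are defined for all $k<K$. Put $Z\coloneqq\nabla f_i$, and define backwards
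\[
v_K\coloneqq Z(y_K),\qquad v_k\coloneqq\bar A_kU_k^{-1}v_{k+1}.
\]
On $\{\zeta=K\}$, the $k$th block of $\bar D_K^*v_K$ is $(U_kB_k)^*v_{k+1}$. Let $\Lambda_{k+1}$ be the orthogonal projection onto the range of $U_kB_k$ if $k<\zeta$, and zero otherwise. It is $\FF_{k+1}$-measurable and has rank at most $J$. By \eqref{eq:B}, the variable $X\coloneqq\mathbf 1_{\{\zeta=K\}}|\bar D_K^*v_K|$ satisfies
\begin{equation}\label{eq:X}
X^2\le2\delta(1+2/\rho)^2\sum_{k=1}^K|\Lambda_kv_k|^2.
\end{equation}

Put $\Psi_k\coloneqq e^{-(T-k\delta)\mathcal H_{2p}}Z^{\otimes2p}$. Taylor's formula along one step gives
\[
\E\bigl[(\bar A_kU_k^{-1})^{\otimes2p}\Psi_{k+1}(y_{k+1})\bigm|\FF_k\bigr]=\Psi_k(y_k)+O(\delta^{3/2}).
\]
Since $\|\bar A_k\|\le1$, backward induction yields $\E[v_k^{\otimes2p}\mid\FF_k]=\Psi_k(y_k)+O(\sqrt\delta)$. The same argument for the scalar heat semigroup gives $\E|\Psi_k(y_k)|^2=\|\Psi_k\|_{L^2}^2+O(\sqrt\delta)$.

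Now $|\Lambda_kv_k|^{2p}$ is the inner product of $v_k^{\otimes2p}$ with the projection onto the $p$th symmetric power of the range of $\Lambda_k$. That projection is $\FF_k$-measurable and has rank at most $(p+1)^J$. Hence
\[
\E|\Lambda_kv_k|^{2p}\le(p+1)^{J/2}\|\Psi_k\|_{L^2}+O(\delta^{1/4}).
\]
Minkowski's inequality in \eqref{eq:X} gives
\[
\limsup_{K\to\infty}\|X\|_{L^{2p}}\le(1+2/\rho)(p+1)^{J/(4p)}\sigma_p(M).
\]

Fix $\sigma'>\sigma$ and take $M=M_n$. Given $J$, the last bound is less than $\sigma'$ when $\rho$ and $p$ are large and then $n$ is large. The inequality $(x-1)_+\le x^{2p}/(2p)$ then gives $\limsup_K\E(X-\sigma')_+\le\sigma'/(2p)$. Combine this with \eqref{eq:gradF} and \eqref{eq:master}, and let successively $n\to\infty$, $p,\rho\to\infty$, $T\to\infty$, and $\varepsilon\to0$. As in the proof of Theorem~\ref{thm:main}(i), every weak subsequential limit is contained in $\sigma'\PG$. Let $\sigma'\downarrow\sigma$ and use Proposition~\ref{prop:pyr}(iii).
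\end{proof}

\section{Sharpness of the hypotheses}

Both curvature hypotheses in Theorem~\ref{thm:main} are needed. The first example uses the mechanism behind the railway limit of \cite{Yok}: in negative curvature, distant points in different directions are joined almost through the center.

\begin{thm}\label{thm:sharp}
There are sequences $(M_n)$ of each of the following two kinds such that $\lambda_k(M_n)\to1$ for every $k\ge1$, and no weak subsequential limit of $\Pyr(M_n)$ is contained in $\PG$.
\begin{enumerate}
\item $\Ric_{V_n}\ge1$ and $\hh\le h$, for any prescribed $h>0$.
\item $M_n$ is closed, flat, and unweighted.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), we first show that
\begin{equation}\label{eq:three}
\Sep(\PG;\kappa,\kappa,\kappa)^2\le6\log(1/\kappa)\qquad(0<\kappa<1/3).
\end{equation}
Let $A_1,A_2,A_3\subset\R^m$ have Gaussian measure at least $\kappa$. Talagrand's inequality $W_2(\nu,\gamma^m)^2\le2\operatorname{Ent}(\nu\mid\gamma^m)$ \cite{Tal} and the gluing lemma give a Gaussian vector $X$ and random points $X_i\in A_i$ with $\E|X_i-X|^2\le2\log(1/\kappa)$. Since
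\[
\sum_{i<j}|X_i-X_j|^2\le3\sum_i|X_i-X|^2,
\]
some two of the sets are at squared distance at most $6\log(1/\kappa)$. Proposition~\ref{prop:pyr}(v), applied to $\Pyr(\Gamma^m)\to\PG$, proves \eqref{eq:three}.

Let $0<a<\min\{1/3,h/\sqrt2\}$. Let $H$ be the hyperbolic plane of curvature $-a$ with $V=(1+a)r^2/2+\mathrm{const}$, where $r$ is the distance from a point. Since $\Hess(r^2/2)\ge1$, we have $\Ric_V\ge1$. Also $\hh=\sqrt2\,a$. Take three equally spaced sectors of angle $\pi/3$ and intersect them with $\{r\ge t\}$, where $t\ge1$. By the hyperbolic law of cosines, these sets have mutual distances at least $2t-O(1)$. Their common measure $\kappa$ satisfies
\[
\log(1/\kappa)\le(1+a)(t+1)^2/2+O(1).
\]
As $3(1+a)<4$, this violates the bound \eqref{eq:three} for large $t$. Thus $H\notin\PG$. The product $M_n\coloneqq H\times\Gamma^n$ has the same curvature bounds, satisfies $\lambda_1=\dots=\lambda_n=1$, and dominates $H$. Every weak subsequential limit therefore contains $H$.

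For (ii), take the product of $n$ unit circles, for which $\lambda_1=\dots=\lambda_{2n}=1$. It dominates the circle, and $\Sep(S^1;\kappa,\kappa)=\pi(1-2\kappa)$ for $\kappa<1/2$. Gaussian isoperimetry gives
\[
\Sep(\PG;\kappa,\kappa)=(\sqrt{2\pi}+o(1))(1-2\kappa)\qquad(\kappa\uparrow1/2).
\]
Since $\pi>\sqrt{2\pi}$, we have $S^1\notin\PG$.
\end{proof}

In particular, the error term in Theorem~\ref{thm:rate} cannot be replaced by zero for any $h>0$. We do not know whether $\hh$ can be replaced by the sectional curvature in the definition of asymptotic flatness.

\section{Appendix}

\subsection{An application to compact Lie groups}

For the classical groups, Gaussian limits were established in \cite{CSUY}. We check that Theorem~\ref{thm:variance} gives the upper inclusion with the optimal constant.

\begin{prop}\label{prop:groups}
Let $G_n$ be compact connected simple Lie groups whose ranks tend to infinity. Give $G_n$ the metric equal to $-1/4$ times the Killing form, so that $\Ric=1$. Then every weak subsequential limit of $\Pyr(G_n)$ is contained in $2^{-1/2}\PG$.
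\end{prop}
\begin{proof}
Let $\ell$ be the length of a long root. Then $\ell^2=4/h^\vee\to0$, where $h^\vee$ is the dual Coxeter number. We have $\|\ad Z\|\le\ell|Z|$, $\|\ad Z\|_\HS=2|Z|$, and $\Rm(a,b)=-\frac14\ad[a,b]$. Hence $\hh\le\ell/2\to0$.

View $G=G_n$ as the quotient of $G\times G$ by the diagonal. Let $C_1,C_2$ be the nonnegative Casimir operators of the two factors, acting on $q$-tensor fields. Let $C_0$ be the pointwise Casimir operator of the diagonal. These operators commute, and
\[
\mathcal H_q=\tfrac12(C_1+C_2)-\tfrac14C_0+q.
\]
For a dominant weight $\lambda\ne0$, the Casimir eigenvalue is $c(\lambda)=|\lambda|^2+\sum_{\beta>0}\langle\lambda,\beta\rangle$, where $\beta$ runs over the positive roots. Since $\sum_{\beta>0}\langle\lambda,\beta\rangle^2=2|\lambda|^2$ and $0\le\langle\lambda,\beta\rangle\le\ell|\lambda|$, we get $|\lambda|\le\ell\,c(\lambda)/2$. On the tensor product of the representations with highest weights $\lambda$ and $\lambda'$, the diagonal Casimir operator is at most $c(\lambda)+c(\lambda')+2\langle\lambda,\lambda'\rangle$. Thus the joint eigenvalues satisfy
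\[
C_0\le C_1+C_2+\ell^2(C_1+C_2)^2.
\]
It follows that $C_1+C_2\ge C_0-\ell^2C_0^2$, and hence $\mathcal H_q\ge q+\frac14C_0-\ell^2C_0^2$.

Let $|Z|\le1$. The diagonal terms of $C_0Z^{\otimes q}$ sum to $4qZ^{\otimes q}$. Each cross term has norm at most $\|(\ad Z)^2\|_\HS\le2\ell$. So the component of $Z^{\otimes q}$ outside the spectral subspace $|C_0-4q|\le\sqrt\ell$ has norm at most $2q^2\sqrt\ell$. On that subspace, $\mathcal H_q\ge2q-o(1)$. Uniformly in $Z$ and $t$,
\[
\|e^{-t\mathcal H_q}Z^{\otimes q}\|_{L^2}\le e^{-(2q-o(1))t}+2q^2\sqrt\ell\,e^{-qt}.
\]
Taking $q=2p$ gives $\limsup_n\sigma_p(G_n)^2\le1/2$, and Theorem~\ref{thm:variance} applies.
\end{proof}

With this metric, the first-column map shows that $SO(n)$ dominates the sphere $S^{n-1}$ of radius $\sqrt{(n-2)/2}$. The limit of $\Pyr(SO(n))$ is therefore exactly $2^{-1/2}\PG$.

\end{document}
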